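\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Infinite ECH spectrum and co-fillability for divisors and surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when the ECH spectrum is finite for the boundary of an arbitrary concave symplectic divisor, and for the link of a normal surface singularity whose exceptional curves are rational. In both classes the spectrum is either entirely finite or entirely infinite. It is infinite exactly when the contact manifold is a boundary component of a connected symplectic filling with disconnected boundary. The main work is the construction of these fillings. In particular, the canonical contact structure on a rational homology sphere link is co-fillable if and only if the singularity is not rational. As applications, we classify the smooth affine surfaces with finite ECH capacities, and we confirm an expectation of Beiner: every closed symplectic $4$-manifold with $c_1\cdot[\omega]\le 0$ contains a weak Liouville domain with infinite ECH capacities.
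\end{abstract}

\tableofcontents

\section{Introduction and main results}

To a closed contact $3$-manifold $(Y,\lambda)$, M. Hutchings \cite{H} attaches the \textbf{ECH spectrum}
$$c_1(Y,\lambda)\le c_2(Y,\lambda)\le\cdots\le\infty .$$
If $Y$ bounds a Liouville domain, these numbers are the \textbf{ECH capacities} of the domain. They are monotone under symplectic embeddings. Whether $c_k(Y,\lambda)$ is finite depends only on $\xi=\ker\lambda$, so we often omit $\lambda$.

For the prequantization bundle of Euler number $e<0$ over a surface $\Sigma$ there is a sharp threshold. G. Chen \cite{Ch} computes the spectrum when $e<\chi(\Sigma)$, and finds that it is finite. G. Beiner \cite{B1} proves that it is infinite when $e\ge\chi(\Sigma)$. Beiner's argument has a geometric source. Call $(Y,\xi)$ \textbf{co-fillable} if it is a boundary component of a connected strong symplectic filling with disconnected boundary. An exact filling of this kind forces $c_1(Y)=\infty$.

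Prequantization bundles are the simplest members of two large families: boundaries of divisors at infinity, and links of singularities. We find the threshold in these families, and we show that co-fillability is the only cause of an infinite spectrum there.

A \textbf{divisor} in a symplectic $4$-manifold is a finite union $D=\bigcup D_i$ of closed connected embedded symplectic surfaces which meet transversely and positively, with no triple points. Its \textbf{graph} $\Gamma$ records the genera $g_i$, the self-intersections $D_i^2$, and one edge for each intersection point. The canonical class satisfies $K\cdot D_i=2g_i-2-D_i^2$. We call $H=\sum a_iD_i$ \textbf{ample} if $a_i>0$ and $H\cdot D_i>0$ for all $i$. A connected graph which admits an ample class is called \textbf{concave}. It determines a contact manifold $(Y_\Gamma,\xi_\Gamma)$, the boundary of a concave neighbourhood of $D$ (see Theorem \ref{nbhd}). Arbitrary genera, cycles and degenerate intersection forms are allowed.

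\begin{thm}\label{thm1}
For a concave graph $\Gamma$ and $(Y,\xi)=(Y_\Gamma,\xi_\Gamma)$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item There is an ample class $H$ with $K\cdot H<0$.
\item $c_k(Y)<\infty$ for every $k\ge1$.
\item $c_1(Y)<\infty$.
\item $(Y,\xi)$ is not co-fillable.
\item Every strong filling of $(Y,\xi)$ has $b_2^+=0$.
\end{enumerate}
If these conditions fail, then $(Y,\xi)$ is one of the two boundary components of a connected strong filling whose symplectic form is exact.
\end{thm}

Condition (1) is easy to test. Blow down $(-1)$-spheres for as long as possible, allowing the remaining curves to become singular. Then (1) holds exactly when one of the remaining curves has negative canonical degree (Lemma \ref{contract}).

The link of a normal surface singularity carries a \textbf{canonical contact structure}, given by complex tangencies. It depends only on the resolution graph \cite{CNP}.

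\begin{thm}\label{thm2}
Let $(Y,\xi)$ be the link of a normal surface singularity, with its canonical contact structure. Assume that all exceptional curves of a good resolution are rational; this holds if $Y$ is a rational homology sphere. Then each of the conditions (2)--(5) of Theorem \ref{thm1} is equivalent to
\begin{enumerate}
\item[(1$'$)] The singularity is rational.
\end{enumerate}
\end{thm}

So every non-rational singularity of this kind, smoothable or not, has a symplectic filling with $b_2^+>0$. By A. N\'emethi's theorem \cite{N2}, Theorem \ref{thm2} also says that the canonical contact structure on a rational homology sphere link is co-fillable if and only if the link is not an L-space.

A \textbf{weak Liouville domain} is a strong filling whose symplectic form is exact. Let $X=M\setminus D$ be a smooth affine surface, where $M$ is smooth projective and $D$ has simple normal crossings. The curve $D$ is connected and supports an ample divisor. Choose a K\"ahler form in the class of this divisor and remove a concave neighbourhood of $D$. This gives a weak Liouville domain $X_0$.

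\begin{corollary}\label{affine}
If the graph of $D$ satisfies (1), then all ECH capacities of $X_0$ are finite. Otherwise they are all infinite, and no rescaling of $X_0$ embeds symplectically into $\R^4$, or into the domain of an affine surface which satisfies (1).
\end{corollary}

\begin{proof}
The boundary of $X_0$ is $(Y_\Gamma,\xi_\Gamma)$. Apply Theorem \ref{thm1} and the monotonicity of ECH capacities, noting that a compact subset of $\R^4$ lies in a ball.
\end{proof}

\paragraph{Examples}
\begin{itemize}
\item If $\Gamma$ has one vertex, then (1) reads $D^2>2g-2$. This is the threshold of Chen and Beiner.
\item A product of two smooth affine curves has finite capacities if and only if at least one factor has genus zero. In that case $K\cdot H$ can still be positive for a given $H$, so one polarization does not decide the question.
\item Take four $(-2)$-spheres, each pair meeting once. Their sum is ample and $K\cdot D_i=0$. The boundary is co-fillable and its spectrum is infinite, although every component is a sphere.
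\item For pairwise coprime $p,q,r\ge2$, the canonical contact structure on the Brieskorn sphere $\Sigma(p,q,r)$ is co-fillable unless $\{p,q,r\}=\{2,3,5\}$.
\end{itemize}

A \textbf{singular polarization} of a closed symplectic $4$-manifold $(M,\omega)$ is a divisor with $\PD[\omega]=\sum a_iD_i$ for some real numbers $a_i>0$. One always exists, by E. Opshtein \cite{Op}. By its \textbf{complement} we mean the weak Liouville domain obtained by removing a concave neighbourhood. The words ``rational or ruled'' include blow-ups.

\begin{thm}\label{thm3}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is not rational or ruled, then the complement of every singular polarization has $c_k=\infty$ for all $k\ge1$.
\item There is a singular polarization whose complement has $c_k=\infty$ for all $k\ge1$ if and only if $c_1(TM)\cdot[\omega]\le0$.
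\end{enumerate}
\end{thm}

\paragraph{Coefficients} We use $\Z/2\Z$ for all Floer homology groups.

\paragraph{Relation with other results}
Chen \cite{Ch} proves that the ECH capacities of a closed $4$-manifold are infinite when $[\omega]$ is a multiple of a rational class. Beiner \cite{B2} proves this for every $\omega$. In these proofs the infinite value arises as a supremum over subdomains. Theorem B of \cite{B2} finds a single subdomain with infinite capacities when $c_1\cdot[\omega]\le0$ and $[\omega]$ is rational, and Beiner expects rationality to be unnecessary. Theorem \ref{thm3} confirms this.

The implication (1)$\Rightarrow$(2) is a short reduction to the prequantization case. For Weinstein subdomains of closed manifolds, the same reduction follows from Mark--Tosun \cite{MT} and \cite{Ch}, as noted in \cite{B2}. The implication (1)$\Rightarrow$(5) is the uniruled cap argument of Li--Mak--Yasui \cite{LMY}. For rational homology spheres, the equivalence of (1$'$), (2) and (3) is known in Heegaard Floer terms, by N\'emethi \cite{N1} and Bodn\'ar--Plamenevskaya \cite{BP}. The new part of Theorems \ref{thm1} and \ref{thm2} is the construction of a filling with disconnected boundary whenever (1) or (1$'$) fails. It yields the infinite half of Theorem \ref{thm1}, and a geometric proof of the theorem of \cite{BP}.

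The first exact fillings with disconnected boundary are due to D. McDuff \cite{Mc1}, followed by H. Geiges \cite{Ge} and Y. Mitsumatsu \cite{Mi}. For one smooth curve with $K\cdot D=0$, our construction is McDuff's. Taut foliations give further examples (see T. Massoni \cite{Ma}), but do not by themselves identify the contact structure as $\xi_\Gamma$ or the canonical one. We also borrow three ideas: Legendrian links of plane curve singularities \cite{Ca}, symplectic traces of transverse isotopies \cite{EG}, and the plumbing of meromorphic $2$-forms \cite{PP}.

\paragraph{Idea of proof}
\begin{itemize}
\item If $K\cdot H<0$, we smooth a multiple of $H$ to a surface $\Sigma$ with $\Sigma^2>2g(\Sigma)-2$. Then $Y_\Gamma$ lies below a prequantization bundle with finite spectrum.
\item If no such $H$ exists, we blow $D$ down to a singular curve with nonnegative canonical degrees. We realize this curve as the Lagrangian skeleton of a Weinstein domain. A small perturbation makes the skeleton symplectic and keeps the boundary convex. Removing a concave neighbourhood of the curve creates a second convex boundary.
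\item A non-rational tree contains a subtree which carries a nowhere zero $2$-form $\Omega$ with poles on all of its curves. The form $dd^c\rho+\delta\Re\Omega$ is symplectic on the punctured singularity. It is convex at the link because of the first term, and convex near the puncture because of the second.
\end{itemize}

\begin{remark}
We do not compute the finite values of the spectrum, and Theorem \ref{thm2} leaves open the resolutions with curves of positive genus. The equivalence of (2) and (3) does not hold for all fillable contact structures, because the contact class can be divisible by $U$ without being divisible by all its powers (see \cite{Ka,BP}).
\end{remark}

\section{Preliminaries}

\subsection{Embedded contact homology}

We write $\ECH(Y)$ for the summand of embedded contact homology generated by null-homologous orbit sets. It contains the contact class $[\emptyset]$. Each component of $Y$ gives a $U$ map, and $U[\emptyset]=0$. For connected $Y$ and nondegenerate $\lambda$, the number $c_k(Y,\lambda)$ is the infimum of those $L$ for which $[\emptyset]$ is in the image of $U^k$ on the filtered group $\ECH^L$. Degenerate forms are treated by taking limits. Since $\ECH$ is the direct limit of the groups $\ECH^L$,
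\begin{equation}\label{finite}
c_k(Y)<\infty\iff[\emptyset]\in\Im\bigl(U^k:\ECH(Y)\to\ECH(Y)\bigr).
\end{equation}
For a disjoint union, $\ECH$ is the tensor product and $c_k=\max_{\sum k_i=k}\sum c_{k_i}(Y_i)$. See \cite{H} for these facts.

A \textbf{strong cobordism} from $Y_+$ to $Y_-$ is a compact symplectic manifold with convex boundary $Y_+$ and concave boundary $Y_-$. It is \textbf{weakly exact} if its symplectic form is exact.

\begin{theorem}\label{maps}
Let $W$ be a connected strong cobordism from $Y_+$ to $Y_-$. Assume that either (a) $W$ is weakly exact, or (b) $Y_+$ and $Y_-$ are connected. Then there is a linear map $\Phi:\ECH(Y_+)\to\ECH(Y_-)$ with
$$\Phi[\emptyset]=[\emptyset],\qquad \Phi\circ U_+=U_-\circ\Phi,$$
where $U_\pm$ is the $U$ map of any component of $Y_\pm$.
\end{theorem}

Case (a) is Theorem 2.3 of \cite{H}, which rests on \cite{HT}. Case (b) is M. Echeverria's naturality theorem for the monopole contact class \cite{Ec}, transported to ECH by Taubes's isomorphism \cite{T}. That isomorphism preserves $U$ and the contact class.

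The next lemma is Beiner's \cite{B1}. We include the proof.

\begin{lemma}\label{twoends}
Let $Z$ be a connected weak Liouville domain with boundary $Y\sqcup Y'$, where $Y$ is connected and $Y'\ne\emptyset$. Then $c_1(Y)=\infty$.
\end{lemma}

\begin{proof}
Remove a small Darboux ball from $Z$, and let $\Phi$ be the resulting map to $\ECH(S^3)$. Let $U'$ be the $U$ map of a component of $Y'$. If $U\sigma=[\emptyset]$ in $\ECH(Y)$, then
$$[\emptyset]=\Phi(U\sigma\otimes[\emptyset])=U\Phi(\sigma\otimes[\emptyset])=\Phi(\sigma\otimes U'[\emptyset])=0.$$
But $[\emptyset]\neq0$ in $\ECH(S^3)$.
\end{proof}

\begin{lemma}\label{preq}
Let $Y$ be a prequantization bundle of Euler number $-n<0$ over a surface of genus $g$, with $n>2g-2$. Then $U$ is surjective on $\ECH(Y)$.
\end{lemma}

\begin{proof}
Over $\Q$ this is contained in Theorem 1 of \cite{Ch}. Over $\Z/2\Z$ we use the isomorphism of $U$-modules $\ECH(Y)\cong HF^+(-Y,\mathfrak s_\xi)$ \cite{T,KLT}. The class $c_1(\mathfrak s_\xi)$ is torsion, and $-Y$ is the $n$-surgery on the genus $g$ Borromean knot. Since $n\ge2g-1$, the surgery formula identifies this group with the homology of one quotient complex $A_s^+$ of $CFK^\infty$. The differential of $CFK^\infty$ vanishes for the Borromean knot (see Section 5 of \cite{OS2}). So $U$ is surjective.
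\end{proof}

\begin{lemma}\label{caps}
A co-fillable contact manifold has a strong filling with $b_2^+>0$. Thus (5) implies (4).
\end{lemma}

\begin{proof}
Close the other boundary components with concave caps, which exist by \cite{EH}. On a cap $N$ with boundary contact form $\lambda$, the relative class $[(\omega,\lambda)]$ has square $\int_N\omega^2-\int_{\partial N}\lambda\wedge d\lambda$. This is positive because the boundary is concave. Hence $b_2^+(N)>0$.
\end{proof}

\subsection{Symplectic divisors}

A small isotopy through divisors makes all intersections $\omega$-orthogonal \cite{Go}. We perform it without further comment.

\begin{theorem}[Gay--Stipsicz \cite{GS}, Li--Mak \cite{LM}, Park--Stipsicz \cite{PS}]\label{nbhd}
Let $\Gamma$ be a connected graph. It is the graph of a divisor $D$, in an open symplectic $4$-manifold, with any prescribed positive areas. Moreover, the following hold for every divisor $D$ with graph $\Gamma$.
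\begin{enumerate}[label=(\alph*)]
\item Suppose that $\omega(D_i)=H\cdot D_i$ for an ample class $H$. Then $D$ has arbitrarily small regular neighbourhoods with concave boundary. This boundary $(Y_\Gamma,\xi_\Gamma)$ depends only on $\Gamma$, up to contactomorphism.
\item Suppose that $\Gamma$ is negative definite. Then $D$ has arbitrarily small regular neighbourhoods with convex boundary. This boundary is the link of a singularity with resolution graph $\Gamma$, with its canonical contact structure.
\end{enumerate}
\end{theorem}

For one surface $\Sigma$ with $\Sigma^2>0$, the boundary in (a) is the prequantization bundle of Euler number $-\Sigma^2$. We also need the following fact (Corollary 1.5 of \cite{MS}).

\begin{theorem}\label{ruled}
Suppose that a closed symplectic $4$-manifold contains a connected embedded symplectic surface $\Sigma$ with $\Sigma^2>0$ and $K\cdot\Sigma<0$. Then the manifold is rational or ruled, and so $b_2^+=1$.
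\end{theorem}

\section{Divisors with negative canonical degree}

The first lemma is a standard smoothing argument.

\begin{lemma}\label{smooth}
Let $D$ be a connected divisor, and let $H=\sum a_iD_i$ be ample with $a_i\in\Z$. Then every regular neighbourhood of $D$ contains a connected embedded symplectic surface in the class $H$.
\end{lemma}

\begin{proof}
Mark $H\cdot D_i$ smooth points of $D$ on each $D_i$. At each marked point choose complex coordinates $(z,w)$ with $D=\{w=0\}$. At each node choose them with $D=\{zw=0\}$. We take the charts small, and such that their complex structures are tamed by $\omega$. Choose tubular neighbourhoods of the $D_i$ which extend the linear structures of these charts.

The pullback of the normal bundle of $D_i$ has a tautological section $s_i$. Extend this line bundle beyond the tubular neighbourhood, using $s_i$ as a trivialization. Then $s=\bigotimes s_i^{a_i}$ is a section of a line bundle $L$ with $\deg L|_{D_i}=H\cdot D_i$. In suitable frames, $s=w^{a_i}$ near smooth points of $D$, and $s=z^{a_j}w^{a_i}$ near nodes. By the degree count, $L$ has a section $t$ near $D$ which equals $1$ near the nodes, equals $z$ near the marked points, and has no other zeros on $D$.

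For small $\varepsilon>0$, let $\Sigma=\{s=\varepsilon t\}$ in a small compact neighbourhood of $D$. Near the nodes and marked points it is a smooth complex curve. Elsewhere it is an $a_i$-valued graph over $D_i$, which converges to $D_i$ in $C^1$ as $\varepsilon\to0$. So $\Sigma$ is a closed embedded symplectic surface in the class $H$. The sheets over $D_i$ are joined at any marked point, where the equation is $w^{a_i}=\varepsilon z$. The sheets over adjacent components are joined at the nodes. Hence $\Sigma$ is connected.
\end{proof}

\begin{lemma}\label{finitehalf}
In Theorem \ref{thm1}, condition (1) implies (2) and (5).
\end{lemma}

\begin{proof}
The conditions on $H$ are open and invariant under scaling, so we may take $H$ integral. Let $N$ be a concave neighbourhood of a divisor with graph $\Gamma$ and areas $H\cdot D_i$. Let $\Sigma\subset\Int N$ be the surface of Lemma \ref{smooth}. Then $\Sigma^2>0$ and $K\cdot\Sigma<0$, so $\Sigma^2>2g(\Sigma)-2$ by adjunction.

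The classes $D_i$ span $H_2(N;\R)$, so $[\omega]=\PD[\Sigma]$ in $H^2(N;\R)$. Therefore $\omega$ is exact on $N\setminus\Sigma$. Removing a concave neighbourhood of $\Sigma$ leaves a weakly exact cobordism from a prequantization bundle $Y_\Sigma$ to $Y_\Gamma$. By Lemma \ref{preq}, there are classes $\sigma_k\in\ECH(Y_\Sigma)$ with $U^k\sigma_k=[\emptyset]$. Theorem \ref{maps} gives $U^k\Phi(\sigma_k)=[\emptyset]$ in $\ECH(Y_\Gamma)$. Now (2) follows from \eqref{finite}.

Let $X$ be a strong filling of $Y_\Gamma$. After rescaling, glue $X$ to $N$. The closed manifold has $b_2^+=1$ by Theorem \ref{ruled}. The class $[\Sigma]$ has positive square and is orthogonal to $H_2(X;\R)$. Hence $b_2^+(X)=0$.
\end{proof}

\section{Lagrangian models of divisors}

\subsection{Blowing down}

Let $\Gamma$ be concave. By plumbing holomorphic line bundles, we realize it by a curve $D$ in a complex surface. Contract, one at a time, components which are smooth rational $(-1)$-curves, until none is left. Not every component is contracted, since $\Gamma$ is not negative definite. Denote the composite contraction by $\pi$, and write $\pi(D)=C=\bigcup C_i$. Thus $D=\pi^{-1}(C)$. With $p_a$ the arithmetic genus, put
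$$\kappa_i=K\cdot C_i=2p_a(C_i)-2-C_i^2.$$

\begin{lemma}\label{contract}
Condition (1) holds if and only if $\kappa_i<0$ for some $i$.
\end{lemma}

\begin{proof}
Suppose $\kappa_i<0$. Then $C_i^2\ge-1$, with equality only if $C_i$ is a smooth rational $(-1)$-curve. Hence $C_i^2\ge0$. The class $A=\pi^*C_i$ is effective, meets every $D_j$ nonnegatively, and has $K\cdot A=\kappa_i<0$. Adding a small ample class to $A$ gives (1).

Suppose instead that all $\kappa_i\ge0$. The canonical class upstairs is $\pi^*K+E$, with $E$ effective and supported on $D$. For ample $H$, its pairing with $H$ is $K\cdot\pi_*H+E\cdot H\ge0$.
\end{proof}

\subsection{Plane curve germs}

The link of a reduced curve germ in $(\C^2,0)$ is a positively transverse link in the standard $S^3$. For an oriented Legendrian link, $\tb$ denotes its total linking number with its Reeb push-off.

\begin{lemma}\label{legendrian}
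The link of a reduced germ is transversely isotopic to the positive push-off of a Legendrian link with the following property. For any union of $r$ branches, with delta invariant $\delta$, the corresponding sublink has $\tb=2\delta-r$.
\end{lemma}

\begin{proof}
Choose coordinates in which the germ lies in a thin cone around the $x$-axis. Its link is then the transverse closure of the braid formed by the roots $y_j(x)$ over a small circle. The difference of two Puiseux roots is $cx^{q}(1+o(1))$, with $c\ne0$ and $q>0$. It turns counterclockwise, so the braid is positive.

Take the Legendrian closure of this positive braid whose front has nested left cusps and nested right cusps (compare \cite{Ca}). Its positive push-off is the transverse closure. A sublink with $n$ strands and $c$ crossings has $\tb=c-n$. The Milnor fibre of the corresponding branches is an $n$-fold cover of a disk with $c$ simple branch points. Its Euler characteristic is therefore $n-c$, and this equals $r-2\delta$.
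\end{proof}

The proof of the next lemma uses a device from \cite{EG}.

\begin{lemma}\label{cone}
Let $T\subset S^3$ be transversely isotopic to the link of a reduced germ. Then the unit ball contains a symplectic curve which is the cone over $T$ near the boundary, is a dilate of the germ near $0$, and consists of disjoint embedded annuli in between.
\end{lemma}

\begin{proof}
Write $\C^2\setminus0=(\R_s\times S^3,d(e^s\alpha))$. On the trace of a family of links $\gamma_s(q)$, the symplectic form is
\begin{equation}\label{trace}
e^s\bigl(\alpha(\partial_q\gamma)+d\alpha(\partial_s\gamma,\partial_q\gamma)\bigr)\,ds\wedge dq.
\end{equation}
For $s\ll0$ the germ is such a trace. There, both the first term in the bracket and the whole bracket are positive. Replace $\gamma_s$ by $\gamma_{f(s)}$, where $f(s)=s$ for $s\ll0$, $0\le f'\le1$, and $f$ is eventually constant. The new bracket is a convex combination of these two positive numbers.

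Now continue with a transverse isotopy to $T$, run so slowly that the first term of \eqref{trace} dominates. Finally, translate in $s$ so that all of this takes place in $s<0$. Such a translation is a dilation of $\C^2$.
\end{proof}

\subsection{A filling with two boundary components}

\begin{lemma}\label{infinitehalf}
Assume that $\kappa_i\ge0$ for all $i$. Then there is a connected weak Liouville domain with two boundary components, one of which is $(Y_\Gamma,\xi_\Gamma)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a Weinstein domain.} Let $S\subset C$ be a finite set which contains the singular points of $C$, the images of the contracted curves, and one further smooth point $p_i$ on each $C_i$. For $p\in S$, identify the germ $(C,p)$ with a germ in $(\C^2,0)$. Take a unit ball $B_p$, and the Legendrian link $\Lambda_p\subset\partial B_p$ of Lemma \ref{legendrian}. Then stabilize the unknot $\Lambda_{p_i}$ negatively $\kappa_i$ times. This lowers its $\tb$ by $\kappa_i$ and preserves the transverse isotopy class of its positive push-off. This is the only place where we use $\kappa_i\ge0$.

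Let $\Sigma_i$ be the normalization of $C_i$, with small open disks around the preimages of $S$ removed. Its boundary circles correspond to the branches of $C_i$ at $S$, and hence to components of the links $\Lambda_p$. Attach to $\bigsqcup B_p$ a neighbourhood of the zero section of each $T^*\Sigma_i$ along these components. This is a sequence of Weinstein handle attachments, one for each handle of $\Sigma_i$ relative to its boundary (see \cite{CE}).

We obtain a connected Liouville domain $(P,\omega_0)$ with connected boundary. In it, $\Sigma_i$ is Lagrangian and continues into the balls as the cone over its boundary. Let $L_i$ be the union of $\Sigma_i$ with these cones, oriented like $C_i$. Then $P$ retracts onto $\bigcup L_i$, and the classes $L_i$ form a basis of $H_2(P;\R)$.

We claim that
\begin{equation}\label{form}
L_i\cdot L_j=C_i\cdot C_j\quad\text{for all }i,j.
\end{equation}
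For $i\ne j$, both sides are the same sum of linking numbers. For $i=j$, the normal bundle of $\Sigma_i$ has Euler number $-\chi(\Sigma_i)$ relative to the contact framing. Let $\delta_p$ and $r_p$ be the delta invariant and the number of branches of $C_i$ at $p$, and let $g$ be the genus of $\Sigma_i$. Then
$$L_i^2=\sum_p(2\delta_p-r_p)-\kappa_i-\chi(\Sigma_i)=2g-2+2\sum_p\delta_p-\kappa_i=C_i^2.$$

\textbf{Step 2: perturbing the form.} Choose an ample class $H$ on $D$, and write $H'=\pi_*H=\sum a_iC_i$. Then $a_i>0$, and $b_i:=H'\cdot C_i=H\cdot\pi^*C_i>0$. Let $\sigma$ be a closed $2$-form on $P$ which vanishes near the balls and has $\int_{L_i}\sigma=b_i$.

By \eqref{form}, $[\sigma]$ is the image of $\PD(\sum a_iL_i)\in H^2(P,\partial P;\R)$. So $\sigma$ is exact near $\partial P$. Consequently, for small $\varepsilon>0$, the form
$$\omega_\varepsilon=\omega_0+\varepsilon\sigma$$
is symplectic, and $\partial P$ is still of convex contact type.

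\textbf{Step 3: a symplectic copy of $C$.} Near a component of $\Lambda_p$, use coordinates in which the Liouville form is $e^s(dz-y\,dq)$ and the Lagrangian cylinder is $\{y=z=0\}$. Its differential is
$$dp_s\wedge ds+dp_q\wedge dq,\qquad p_s=-e^sz,\quad p_q=-e^sy.$$
Extend these coordinates to a Weinstein neighbourhood of $\Sigma_i$. For small $\nu>0$, the graph of the $1$-form $\nu e^sdq$ is the cylinder over the positive transverse push-off $\{z=0,\ y=-\nu\}$.

Fix $\nu_0>0$ small. There is a $1$-form $\beta_i$ on $\Sigma_i$ such that
$$\beta_i=\nu_0e^sdq\ \text{ near }\partial\Sigma_i,\qquad d\beta_i+\sigma|_{\Sigma_i}>0.$$
Indeed, for any $\beta$ with this boundary behaviour, the form $d\beta+\sigma|_{\Sigma_i}$ is positive near the boundary, and its integral $b_i-O(\nu_0)$ is positive. Choose an area form with the same integral which agrees with it near the boundary. The difference has a primitive supported in the interior, which we add to $\beta$.

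On the graph of $\varepsilon\beta_i$, the form $\omega_\varepsilon$ equals $\varepsilon(d\beta_i+\sigma|_{\Sigma_i})+O(\varepsilon^2)$. So these graphs are disjoint symplectic surfaces for small $\varepsilon$. Fix such an $\varepsilon$, and complete the graphs inside each ball by Lemma \ref{cone}.

We obtain a symplectic curve $C'=\bigcup C_i'$ in $(P,\omega_\varepsilon)$ with $[C_i']=L_i$. Near the centres of the balls, $\omega_\varepsilon$ is the standard K\"ahler form and $C'$ has the same complex germs as $C$. The components of $C'$ and $C$ have the same geometric genera and, by \eqref{form}, the same intersection numbers. The area of $C'_i$ is $\varepsilon b_i$.

\textbf{Step 4: blowing up again.} Repeat the blow-ups of $\pi$ at these germs, to get $\pi:\widetilde P\to P$. The total transform $D'$ of $C'$ has graph $\Gamma$. Choose an effective exceptional divisor $G$ such that $-G$ is relatively ample. There is a closed $(1,1)$-form $\theta$, dual to $-G$ and supported over the complex charts, such that
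$$\widetilde\omega=\pi^*\omega_\varepsilon+t\theta$$
is symplectic for small $t>0$, and K\"ahler over these charts. Hence $D'$ is a divisor in $(\widetilde P,\widetilde\omega)$.

Its components span $H_2(\widetilde P;\R)$, and $[\widetilde\omega]$ is dual to
$$H''=\varepsilon\,\pi^*\Bigl(\sum a_iC_i'\Bigr)-tG.$$
Every component of $D'$ occurs with positive coefficient in the first term. So all coefficients of $H''$ are positive for small $t$. Also $H''\cdot D'_j=\widetilde\omega(D_j')>0$. Thus $H''$ is ample.

By Theorem \ref{nbhd}(a), $D'$ has a concave neighbourhood $N$ in the interior of $\widetilde P$. The manifold $Z=\widetilde P\setminus\Int N$ is connected, and has convex boundary $Y_\Gamma\sqcup\partial P$. Since $[\widetilde\omega]$ is dual to a cycle supported on $D'$, the form $\widetilde\omega$ is exact on $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
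By Lemma \ref{finitehalf}, (1) implies (2) and (5). Clearly (2) implies (3), and (5) implies (4) by Lemma \ref{caps}.

Suppose that (1) fails. By Lemma \ref{contract}, all $\kappa_i$ are nonnegative. Lemma \ref{infinitehalf} gives the filling in the last sentence of the theorem, so (4) fails. By Lemma \ref{twoends}, (3) fails too. Hence each of (3) and (4) implies (1).
\end{proof}

\section{Links of singularities}

\subsection{A subtree with a polar cycle}

Let $\Gamma$ be a negative definite tree of smooth rational curves $E_i$, and put $e_i=E_i^2$. For an integral cycle $A$, set $\chi(A)=-\frac12(K+A)\cdot A$. Then $\chi(E_i)=1$ and $\chi(A+B)=\chi(A)+\chi(B)-A\cdot B$. By Artin's criterion \cite{Ar}, the singularity is rational if and only if $\chi(A)\ge1$ for all $A>0$. The next lemma follows H. Laufer's treatment of minimally elliptic cycles \cite{La}.

\begin{lemma}\label{cycle}
If $\Gamma$ is not rational, then there are a connected subtree $\Gamma_0$ and integers $m_i\ge1$, for $i\in\Gamma_0$, such that
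\begin{equation}\label{polar}
\sum_{j\sim i}m_j=2-(m_i-1)e_i\qquad(i\in\Gamma_0),
\end{equation}
where the sum is over neighbours in $\Gamma_0$. Every vertex with $m_i=1$ is a leaf of $\Gamma_0$, and its neighbour has $m_j=2$.
\end{lemma}

\begin{proof}
Let $A=\sum m_iE_i>0$ be minimal with $\chi(A)\le0$, and let $\Gamma_0$ be its support. Minimality implies that $\Gamma_0$ is connected. Since $\Gamma$ is a negative definite tree, a cycle with $\sum m_i\le2$ has $\chi\ge1$. So $\sum m_i\ge3$.

For $i\in\Gamma_0$ we have $\chi(A-E_i)\ge1$, and therefore
$$(K+A)\cdot E_i=(A-E_i)\cdot E_i-2=\chi(A-E_i)-1-\chi(A)\ge-\chi(A)\ge0.$$
Multiplying by $m_i$ and summing gives $-2\chi(A)\ge-3\chi(A)$. Thus $\chi(A)=0$, and $(K+A)\cdot E_i=0$ for all $i\in\Gamma_0$. This is \eqref{polar}.

If $m_i=1$, the multiplicities of the neighbours of $i$ add up to $2$. Suppose there are two neighbours of multiplicity $1$. Then each of them also has two such neighbours, and so on. This is impossible in a finite tree.
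\end{proof}

We call the vertices of $\Gamma_0$ with $m_i\ge2$ \textbf{main vertices}, and put $n_i=m_i-1$. The remaining vertices are called \textbf{simple leaves}.

\subsection{A meromorphic $2$-form}

We build a holomorphic plumbing along $\Gamma_0$ together with a $2$-form, in the manner of P. Popescu-Pampu \cite{PP}.

For a main vertex $i$, let $\mathcal L_i\to E_i=\mathbb P^1$ have degree $e_i$. Choose one point of $E_i$ for each neighbour $j$. By \eqref{polar}, the bundle $K_{E_i}\otimes\mathcal L_i^{n_i}$ has degree $-\sum_{j\sim i}m_j$. So it has a meromorphic section with poles of orders $m_j$ at these points, and no other zeros or poles. On the total space of $\mathcal L_i$ this section defines a $1$-form $f(z)w^{-n_i}dz$, where $w$ is the fibre coordinate. Let $\Omega_i$ be its differential. Under multiplication of the fibres by $t$, the form $\Omega_i$ is multiplied by $t^{-n_i}$.

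Near the point assigned to $j$, we can absorb an $n_i$-th root of a unit into the frame. So there are coordinates, valid for $|z|\le3$, in which
\begin{equation}\label{monomial}
\Omega_i=\pm\,w^{-n_i}z^{-n_j}\,\frac{dw}{w}\wedge\frac{dz}{z}.
\end{equation}
The sign can be chosen freely. We take these disks to be disjoint for different $j$.

Suppose that $j$ is a simple leaf, with $e_j=-a$. Then $n_i=1$ and $n_j=0$. Add the chart
$$(u,z')=(1/w,\ zw^a),\qquad |z'u^a|<1.$$
It closes the fibre $\{z=0\}$ to a rational curve $E_j$ with self-intersection $-a$. In this chart $\Omega_i=\mp\,du\wedge dz'/z'$, and fibre multiplication extends by $(u,z')\mapsto(t^{-1}u,t^az')$. Let $X_i$ be the total space of $\mathcal L_i$ with all such charts added.

If $i$ and $j$ are adjacent main vertices, choose opposite signs in \eqref{monomial} on the two sides, and plumb $X_i$ to $X_j$ by exchanging $z$ and $w$. The two forms agree.

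The result is a neighbourhood of a curve $E$ with graph $\Gamma_0$. It carries a $2$-form $\Omega$ which is holomorphic and nowhere zero away from $E$. By Grauert's theorem, $E$ contracts to a normal singularity $(X_0,0)$. Embed it in some $\C^N$ by holomorphic functions $f_1,\dots,f_N$ which vanish at $0$, and put $\rho=\sum|f_k|^2$. For small $r>0$, the level $Y_0=\{\rho=r\}$ is the link, and $d^c\rho$ defines its canonical contact structure.

\subsection{A convex end at the singular point}

\begin{lemma}\label{minimal}
The link $Y_0$, with its canonical contact structure, is one of the two boundary components of a connected weak Liouville domain.
\end{lemma}

\begin{proof}
\textbf{Step 1: the symplectic form.} For $\delta>0$, consider
$$\omega=dd^c\rho+\delta\Re\Omega\qquad\text{on }\{0<\rho\le r\}.$$
The two terms have types $(1,1)$ and $(2,0)+(0,2)$, so their product vanishes. Hence $\omega^2=(dd^c\rho)^2+\delta^2(\Re\Omega)^2>0$.

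The link is a rational homology sphere, so $\Re\Omega=d\gamma$ for some $1$-form $\gamma$. In particular $\omega$ is exact. Fix $\delta$ so small that $d^c\rho+t\gamma$ is a positive contact form on $Y_0$ for $0\le t\le\delta$. Then $Y_0$ is a convex boundary for $\omega$, and by Gray's theorem it has the canonical contact structure. It remains to find a second convex boundary close to $E$.

\textbf{Step 2: the inner hypersurface.} For a main vertex $i$, choose a smooth positive function $h_i$ on the complement in $X_i$ of $E_i$ and its simple leaves, with $h_i(t\cdot p)=|t|h_i(p)$. We require that $h_i=|w|$ over the disks $|z|\le 2$ assigned to main neighbours. We also require that $h_i=|z|^{1/a}|w|=|z'|^{1/a}$ for small $z$ near each simple leaf. Let $S_i$ be the level $\{h_i=1\}$, with the parts over the disks $|z|<1$ assigned to main neighbours removed. It is compact. As $T\to\infty$, the sets $e^{-T}\cdot S_i$ converge into $E$.

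At a node between main vertices $i$ and $j$, we have $E_i=\{w=0\}$ and $E_j=\{z=0\}$. Put
$$\zeta=-\log z,\quad\eta=-\log w,\quad x=\Re\zeta,\quad y=\Re\eta.$$
Consider the curve in the $(x,y)$-plane which runs from $(0,T)$ to $(T,T)$ and then to $(T,0)$. Round its corner by a fixed smooth convex arc, dilated by a large factor $R$. We fix $R$ in Step 3, and afterwards take $T\gg R$.

The preimages of these curves, together with the sets $e^{-T}\cdot S_i$, form a closed connected hypersurface $Y_T$. It bounds a regular neighbourhood of $E$. Let $Z$ be the region between $Y_T$ and $Y_0$. The outward direction of $Z$ along $Y_T$ points towards $E$.

\textbf{Step 3: $Y_T$ is convex for $\Re\Omega$.} On $X_i$, let $V_i$ be $-1/n_i$ times the real Euler vector field of fibre multiplication. By homogeneity it is a Liouville field for $\Re\Omega$. Also $V_i(\log h_i)=-1/n_i$, so it points out of $Z$ along $e^{-T}\cdot S_i$. Put $\beta_i=\iota_{V_i}\Re\Omega$.

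At a node between main vertices we have
$$\Omega=\pm e^{n_j\zeta+n_i\eta}\,d\eta\wedge d\zeta,\qquad V_i=\frac1{n_i}\partial_y,\qquad V_j=\frac1{n_j}\partial_x.$$
A direct computation gives
$$\beta_i-\beta_j=d\varphi,\qquad\varphi=\pm\frac{1}{n_in_j}\Re e^{n_j\zeta+n_i\eta}.$$
Write the outward unit normal of the rounded curve as $(\cos\vartheta,\sin\vartheta)$, with $0\le\vartheta\le\pi/2$. Near the curve choose a function $\psi(x,y)\in[0,1]$ which equals $1$ where $\vartheta\ge\pi/3$ and $0$ where $\vartheta\le\pi/6$. We obtain it by dilating a fixed function, so that $|d\psi|=O(1/R)$. Define
$$\beta=\beta_j+d(\psi\varphi)=\psi\beta_i+(1-\psi)\beta_j+\varphi\,d\psi.$$
This primitive equals $\beta_i$ along the horizontal segment and $\beta_j$ along the vertical segment. So we obtain one primitive $\beta$ of $\Re\Omega$ near all of $Y_T$.

In the flat metric of the coordinates $(\zeta,\eta)$, the form $\Re\Omega$ is $e^{n_jx+n_iy}$ times a nondegenerate form of unit size, while $|\varphi|\le e^{n_jx+n_iy}$. So the vector field dual to $\varphi\,d\psi$ has length $O(1/R)$, uniformly in $T$. The normal component of the Liouville field of $\beta$ is therefore
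$$\frac{\psi\sin\vartheta}{n_i}+\frac{(1-\psi)\cos\vartheta}{n_j}+O(1/R)\ \ge\ \frac1{2\max(n_i,n_j)}-O(1/R).$$
We fix $R$ so large that this is positive at every such node.

\textbf{Step 4: $Y_T$ is convex for $\omega$.} We use the primitive $\lambda=\delta\beta+d^c\rho$ of $\omega$ near $Y_T$. On $e^{-T}\cdot S_i$, pull back by $e^{-T}$ to a fixed neighbourhood of $S_i$. The form $\beta$ becomes $e^{n_iT}\beta_i$. The functions $f_k$ become holomorphic functions which tend to $0$ uniformly. By the Cauchy estimates, the pullback of $d^c\rho$ tends to $0$ in $C^1$.

At a node, apply the Cauchy estimates on unit balls in the coordinates $(\zeta,\eta)$. Again $d^c\rho$ tends to $0$ in $C^1$, uniformly along $Y_T$. Put $\mu=e^{n_jx+n_iy}$. It tends to infinity uniformly along this part of $Y_T$. The forms $\beta$ and $d\beta$ have size $O(\mu)$, and by Step 3 the volume form $\beta\wedge d\beta$ of $Y_T$ is bounded below by a positive constant times $\mu^2$.

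In both regions, $\delta^2\beta\wedge d\beta$ dominates the other terms of $\lambda\wedge d\lambda$ for large $T$. So $\lambda\wedge d\lambda>0$ on $Y_T$, oriented as a boundary of $Z$. This says that the Liouville field of $\lambda$ points outwards. Thus $(Z,\omega)$ is the required domain.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that the singularity is rational. Then $Y$ is an L-space \cite{N1}. So $U$ is surjective on $HF^+(-Y,\mathfrak s_\xi)\cong\ECH(Y)$, which gives (2) and (3). Every strong filling of an L-space has $b_2^+=0$, by Theorem 1.4 of \cite{OS1}. This gives (5), and then (4) by Lemma \ref{caps}.

Suppose that the singularity is not rational, and let $\Gamma$ be the graph of a good resolution. We claim that, for a suitable resolution, $\Gamma$ has a connected full subgraph $\Gamma_0$ whose link $Y_0$ is a boundary component of a connected weak Liouville domain $Z$ with disconnected boundary.

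If $\Gamma$ is a tree, this follows from Lemmas \ref{cycle} and \ref{minimal}. Otherwise, blow up every node once. Now each cycle of $\Gamma$ is a full subgraph, and we let $\Gamma_0$ be one of them. It is a negative definite cycle of rational curves, so it defines a cusp singularity. The canonical contact structure on the link of a cusp is the positive contact structure of the suspension Anosov flow \cite{Kas}. It bounds Mitsumatsu's Liouville domain with two boundary components \cite{Mi}. This proves the claim.

Apply Theorem \ref{nbhd}(b) to a divisor with graph $\Gamma$, and then to its subdivisor with graph $\Gamma_0$. The region between the two convex neighbourhoods is a connected strong cobordism $W$ from $Y$ to $Y_0$. After rescaling, glue $Z$ to $W$ along $Y_0$. This shows that $Y$ is co-fillable. So (4) fails, and (5) fails by Lemma \ref{caps}.

Finally, suppose that $U\sigma=[\emptyset]$ in $\ECH(Y)$. Theorem \ref{maps}(b), applied to $W$, gives $U\Phi(\sigma)=[\emptyset]$ in $\ECH(Y_0)$. This contradicts Lemma \ref{twoends}. So (3) and (2) fail.
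\end{proof}

\section{Closed symplectic $4$-manifolds}

Let $D$ be a singular polarization of $(M,\omega)$, with $H=\sum a_iD_i=\PD[\omega]$. Then $H\cdot D_i=\omega(D_i)>0$. So each connected component of $D$ has a concave graph, and Theorem \ref{nbhd}(a) applies to it. The form $\omega$ is exact on $M\setminus D$. Hence the complement is a weak Liouville domain, whose boundary is the union of the corresponding manifolds $Y_\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that a connected component of $D$ satisfies (1). As in Lemma \ref{finitehalf}, it can be smoothed to a connected symplectic surface with $\Sigma^2>0$ and $K\cdot\Sigma<0$. By Theorem \ref{ruled}, $M$ is rational or ruled. So if $M$ is not rational or ruled, Theorem \ref{thm1} gives $c_1=\infty$ for every boundary component. This proves (a).

For (b), recall that $K=-c_1(TM)$. Suppose first that $K\cdot[\omega]<0$. Then $M$ is rational or ruled, by the theorem of Liu and Ohta--Ono (see \cite{MS}), so $b_2^+=1$. Each connected component of a singular polarization carries a class of positive square. Hence the polarization is connected. It satisfies (1) with $H=\PD[\omega]$, so its complement has finite capacities.

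Now suppose that $K\cdot[\omega]\ge0$. If $M$ is not rational or ruled, apply (a) to Opshtein's polarization \cite{Op}. Otherwise $b_2^+=1$. Let $V=H^2(M;\R)$ if $K\cdot[\omega]>0$, and let $V=K^\perp$ if $K\cdot[\omega]=0$. In both cases $V$ is defined over $\Q$. Choose a rational basis $A_1,\dots,A_r$ of $V$, close to $[\omega]$, such that $[\omega]=\sum t_iA_i$ with all $t_i>0$. Then $K\cdot A_i\ge0$.

Each $A_i$ is the class of a small symplectic deformation of $\omega$. So $A_i^2>0$, $A_i\cdot[\omega]>0$, and $A_i$ is positive on every exceptional class. On a manifold with $b_2^+=1$, a large multiple of such a class is represented by a connected embedded $J$-holomorphic curve, for generic $\omega$-tame $J$ (see Lemma 2.2 of \cite{Mc2} and Section 4 of \cite{LL}). Choose one $J$ which works for all $i$, and call the curves $D_i$.

These curves are distinct, and they intersect positively. A small perturbation makes them transverse, with no triple points. They form a singular polarization, which is connected because $A_i\cdot A_j>0$. Since $K\cdot D_i\ge0$ for all $i$, condition (1) fails. By Theorem \ref{thm1}, the complement has $c_k=\infty$ for all $k\ge1$.
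\end{proof}

\end{document}
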